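# An elementary proof of the restriction theorem on the free two-step nilpotent group with three generators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=\mathbb R^3\times\mathbb R^3$ with the product $(x,z)(y,z')=(x+y,\,z+z'+\frac12x\times y)$. Let $L=-X_1^2-X_2^2-X_3^2$ be its standard sub-Laplacian. The spectral density $\mathcal P_\mu$ is defined by $m(L)=\int_0^\infty m(\mu)\mathcal P_\mu\,d\mu$. Put
$$\|f\|_{p,s}=\big\|\,\|f(x,\cdot)\|_{L^s_z}\big\|_{L^p_x}.$$

**Theorem.** *For $1\le p\le2$, $1\le s\le\frac65$, $\mu>0$ and every Schwartz function $f$,*
$$\|\mathcal P_\mu f\|_{2,s'}\le C\mu^{3(\frac1s-\frac1{s'})+\frac32(\frac1p-\frac12)-1}\|f\|_{p,s}.$$

This is Theorem 4.1 of Casarino and Ciatti [CC], with the same norms and the full range of exponents. Their statement needs two corrections.

* The power of $\mu$ above is the only one compatible with dilations. It differs from the printed one.
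* They assert that the estimates fail for $s>6/5$. In fact, for $p=1$ they hold for all $s<4/3$ (§6.2). I do not determine the optimal range of $s$ for $p=2$.

**Previous work.** Müller [M] introduced mixed-norm restriction theorems on the Heisenberg group. Niedorf [N] proved restriction-type estimates on all two-step groups, but these use a stronger multiplier norm than $L^2$ and do not give bounds for $\mathcal P_\mu$.

The only earlier argument for the Theorem that I know is the one in [CC]. It combines the Stein–Tomas theorem with the sharp Koch–Ricci bounds for the twisted Laplacian. It is incomplete: it treats only tensor products, and its main inequality (4.8) is false even for those (§6.1).

**What is new.** The proof below is complete and uses lighter tools. It needs neither the Koch–Ricci theorem nor any Laguerre asymptotics. There are three main steps.

1. The heat kernel reduces all exponents to one pair.
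2. Positivity replaces every Laguerre projection by the same compactly supported bump.
3. The resulting kernel is concentrated where $z$ is parallel to $x$. Such kernels are controlled by Plancherel's theorem in a plane.

These steps (§§2–4) already give the Theorem for $s<6/5$. Section 5 sums one borderline series to reach $s=6/5$. With that section included, the proof is longer than the incomplete argument in [CC]; the simplification is in the tools.

Besides textbook facts (interpolation, van der Corput's lemma, Sobolev embedding), we use:

* the spectral decomposition of the twisted Laplacian [Th], recalled in §2;
* the fact that $e^{-L}f=f*h$ with $h$ a Schwartz function [FS];
* Tomas's theorem [To] at one non-endpoint exponent: $\|\hat u\|_{L^2(S^2)}\lesssim\|u\|_{L^{5/4}(\mathbb R^3)}$.

The planar Plancherel argument follows an idea of Geller and Stein [GS]. The oscillatory integral in Lemma 3 is of the kind treated by Kenig and Ruiz [KR]. Putting weights into Stein's analytic family, as in §5, is a known device; see [FrS].

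## 2. Reduction to a model operator

Write $f^\lambda(x)=\int e^{-i\lambda\cdot z}f(x,z)\,dz$ and $\lambda=\rho\omega$, with $\rho>0$ and $\omega\in S^2$. For $0<\sigma\le1$ define
$$f*_\sigma K(x,z)=\iint f(y,z')\,K\big(x-y,\ z-z'+\tfrac\sigma2x\times y\big)\,dy\,dz'.$$
Then $*_1$ is the group convolution, and
$$(f*_\sigma K)^\lambda(x)=\int K^\lambda(x-y)\,e^{\frac i2\sigma\lambda\cdot(x\times y)}f^\lambda(y)\,dy.\tag{1}$$
*Twisted convolution* means the integral in (1) with $\sigma=1$, taken over the plane $\omega^\perp$.

On $f^\lambda$, the operator $L$ acts as $-(\omega\cdot\nabla_x)^2$ plus the twisted Laplacian of $\omega^\perp$. The latter has eigenvalues $n\rho$, where $n=2k+1$ and $k\ge0$. Its eigenprojection $\Lambda_k$ is twisted convolution with $\frac\rho{2\pi}\ell_k(\rho|y|^2/2)$, where $\ell_k(u)=L_k(u)e^{-u/2}$ is the Laguerre function. We have $\ell_k(0)=1$, $|\ell_k|\le1$ and $\ell_k'=-\frac12\ell_k-\sum_{j<k}\ell_j$. In particular $|\ell_k'|\le n/2$.

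Taking the Fourier transform along $\omega$ gives
$$\langle\mathcal P_1f,f\rangle=c\sum_{k,\pm}\int_{n\rho<1}\Big\|\Lambda_k\int_{\mathbb R}f^\lambda(\cdot+v\omega)e^{\pm i\xi v}dv\Big\|_{L^2(\omega^\perp)}^2\frac{d\lambda}{\xi},\qquad\xi=\sqrt{1-n\rho}.\tag{2}$$

**Step 1: one pair of exponents.** It suffices to prove
$$\langle\mathcal P_1f,f\rangle\lesssim\|f\|_{2,6/5}^2.\tag{3}$$
Indeed, $\mathcal P_1=e^2e^{-L}\mathcal P_1e^{-L}$. Young's inequality, first in $z$ and then in $x$, gives $\|f*h\|_{2,6/5}\lesssim\|f\|_{p,s}$ throughout the stated range. So (3) and Cauchy–Schwarz for the positive form (2) give
$$|\langle\mathcal P_1f,g\rangle|\lesssim\|f\|_{p,s}\|g\|_{2,s}.$$
By duality this is the Theorem for $\mu=1$. For general $\mu$, let $\delta_t(x,z)=(tx,t^2z)$ and use
$$\mathcal P_\mu f=\mu^{-1}\big(\mathcal P_1(f\circ\delta_{1/\sqrt\mu})\big)\circ\delta_{\sqrt\mu},\qquad\|f\circ\delta_t\|_{p,s}=t^{-3/p-6/s}\|f\|_{p,s}.$$

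**Step 2: removing the Laguerre functions.** Fix a smooth radial $\varphi\ge0$ on the plane, with integral one and support in $|y|\le\frac12$. Twisted convolution with $\varphi$ is the operator $\Phi=\sum c_k\Lambda_k$, where
$$c_k=\int\varphi(y)\,\ell_k(\rho|y|^2/2)\,dy\ge1-n\rho/16.$$
Hence $\Lambda_k\le4\Phi^2$ when $n\rho<1$, and we may replace $\Lambda_k$ by $\Phi$ in (2). The positive operator $\Phi^2$ is twisted convolution with a radial function $\Gamma(\rho,|y|^2)$. Here $\Gamma$ is smooth, including at $\rho=0$, and vanishes for $|y|\ge1$.

**Step 3: rescaling.** Fix $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\psi(2^jr)=1$ for $r>0$. Insert $\sum_\sigma\psi(\rho/\sigma)$ into (2), with $\sigma$ dyadic. Only terms with $b:=n\sigma<2$ occur, so $\sigma\le1$.

After the substitution $\lambda\to\sigma\lambda$, the $(k,\sigma)$ term is a constant times $\sigma^3\langle TF,F\rangle$. Here $F(x,z)=\sigma^{-3}f(x,z/\sigma)$, $TF=F*_\sigma K$, and
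$$K^\lambda(x)=\psi(\rho)\,\Gamma(\sigma\rho,|x\times\omega|^2)\,\frac{\cos(\xi\,\omega\cdot x)}{\xi}\,\mathbf 1_{b\rho<1},\qquad\xi=\sqrt{1-b\rho}.$$

**Proposition 1.** *Uniformly in $0<b<2$ and $0<\sigma\le1$,*
$$\langle Tf,f\rangle\lesssim b^{-2/3}\sigma^{-3/4}\|f\|_{2,6/5}^2.$$

This implies (3), because $\sigma^3\|F\|_{2,6/5}^2=\sigma^2\|f\|_{2,6/5}^2$ and
$$\sum_{\sigma\le1}\sigma^{5/4}\sum_{n<2/\sigma}(n\sigma)^{-2/3}\lesssim\sum_{\sigma\le1}\sigma^{1/4}<\infty.$$

In §§3–5 all implicit constants are independent of $b$ and $\sigma$. We write $\|\cdot\|_{(s)}$ for the operator norm from $L^2_xL^s_z$ to $L^2_xL^{s'}_z$, and $\|\cdot\|$ for the operator norm on $L^2$.

## 3. The key lemma

For $R,H>0$ let
$$J_{R,H}(x,z)=\mathbf 1_{R/2\le|x|\le2R}\,\big(1+|x\times z|/H\big)^{-3}.$$
For $f\ge0$ and $D>0$ let
$$[f]_D^2=\iiint\frac{f(x,z)f(x,z')}{1+|z-z'|/D}\,dz\,dz'\,dx\le\|f\|_{2,1}^2.$$

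**Lemma 2.** (a) *For $f,g\ge0$ and $D=H/R$,*
$$\langle f*_\sigma J_{R,H},g\rangle\lesssim\sigma^{-1}H\,[f]_D[g]_D.$$

(b) *Let $a:\mathbb R^3\to\mathbb R^3$ be measurable, $e\in S^2$ and $0<\theta\le1$. The kernel*
$$J_{R,H}\big(x-y,\ a(x)-a(y)+\tfrac\sigma2x\times y\big)\,\mathbf 1_{|(x-y)\times e|\le\theta|x-y|}$$
*defines an operator of norm $\lesssim\theta H/\sigma$ on $L^2(\mathbb R^3)$.*

Part (b) is needed only in §5.

*Proof.* (a) We may assume that $f$ and $g$ are bounded and compactly supported. The formula for the Poisson kernel of the plane $x^\perp$ gives
$$J_{R,H}(x,z)\lesssim\frac{2\pi R}{|x|}\Big(1+\frac{|x\times z|^2}{D^2|x|^2}\Big)^{-3/2}=\frac{RD^2}{|x|}\int_{x^\perp}e^{i\lambda\cdot z-D|\lambda|}\,d\lambda.$$
We also have
$$\int_{\mathbb R^3}\frac{dx}{|x|}\int_{x^\perp}d\lambda=\int_{\mathbb R^3}\frac{d\lambda}{|\lambda|}\int_{\lambda^\perp}dx,$$
since both sides are the measure $\delta(x\cdot\lambda)\,dx\,d\lambda$. Therefore $\langle f*_\sigma J_{R,H},g\rangle$ is at most a constant times
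$$RD^2\int\frac{e^{-D|\lambda|}}{|\lambda|}\int_{\mathbb R}\ \iint_{x,y\in v\omega+\omega^\perp}e^{\frac i2\sigma\lambda\cdot(x\times y)}f^\lambda(y)\overline{g^\lambda(x)}\,dy\,dx\ dv\ d\lambda.$$
On each plane $v\omega+\omega^\perp$, the $y$-integral is a rotated and dilated Fourier transform, of $L^2$ norm $4\pi/(\sigma|\lambda|)$. Hence
$$\langle f*_\sigma J_{R,H},g\rangle\lesssim\frac{RD^2}\sigma\int\|f^\lambda\|_2\|g^\lambda\|_2\,\frac{e^{-D|\lambda|}}{|\lambda|^2}\,d\lambda.\tag{4}$$
The Fourier transform of $e^{-D|\lambda|}|\lambda|^{-2}$ is $4\pi|z|^{-1}\arctan(|z|/D)\lesssim(D+|z|)^{-1}$. Cauchy–Schwarz in $\lambda$ now proves (a).

(b) The proof of (4) also applies to the measures
$$f=u(y)\,\delta(z-a(y)),\qquad g=\tilde u(x)\,\delta(z-a(x)),$$
where $u,\tilde u\ge0$. For these, $\|f^\lambda\|_2=\|u\|_2$ and $\|g^\lambda\|_2=\|\tilde u\|_2$.

Tile $\mathbb R^3$ by boxes with side lengths $\frac R{10}(\theta,\theta,1)$, the last side parallel to $e$. Each box interacts with $O(1)$ others, so we may assume that $u$ and $\tilde u$ are supported in two interacting boxes. For all $x,y$ in these boxes, $|x-y|\ge R/7$ and $|(x-y)\times e|\lesssim\theta R$.

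Only frequencies $\lambda\perp x-y$ occur in the proof of (4). We may therefore restrict (4) to $|\omega\cdot e|\lesssim\theta$. The integral of $e^{-D|\lambda|}|\lambda|^{-2}$ over that set is $O(\theta/D)$. ∎

## 4. Dyadic pieces

For dyadic $R>0$ and $\varepsilon\le1$, put
$$K_{R,\varepsilon}^\lambda(x)=\psi(|x|/R)\,\psi(\xi/\varepsilon)\,K^\lambda(x),\qquad T_{R,\varepsilon}f=f*_\sigma K_{R,\varepsilon}.$$
For Schwartz $f$, dominated convergence gives $\langle Tf,f\rangle=\sum\langle T_{R,\varepsilon}f,f\rangle$. It is thus enough to bound finite sums uniformly.

On the support of $K_{R,\varepsilon}^\lambda(x)$ we have $|x\times\omega|\le1$. For fixed $\lambda$ this confines $x$ to a set of measure $O(R)$. For fixed $x$ it confines $\omega$ to a set of measure $O(R^{-2})$. Also, $\rho$ lies in an interval of length $O(\varepsilon^2)$, because $b\gtrsim1$ if a piece with $\varepsilon\le\frac14$ is nonzero.

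In particular $\|K_{R,\varepsilon}^\lambda\|_{L^1_x}\lesssim R/\varepsilon$. By (1),
$$|\langle T_{R,\varepsilon}f,g\rangle|\lesssim\frac R\varepsilon\int_{\rho\sim1,\ \xi\sim\varepsilon}\|f^\lambda\|_2\|g^\lambda\|_2\,d\lambda.$$
Plancherel's theorem and Tomas's theorem, applied for each $x$, give respectively
$$\|T_{R,\varepsilon}\|\lesssim R/\varepsilon,\qquad\|T_{R,\varepsilon}\|_{(5/4)}\lesssim R\varepsilon.\tag{5}$$

**Lemma 3.** *Let $H=R^2+\varepsilon^{-2}$ and $Y=x\times\nabla_\lambda$. For every multi-index $\kappa$,*
$$|Y^\kappa K_{R,\varepsilon}^\lambda(x)|\lesssim_\kappa\varepsilon^{-1}H^{|\kappa|}.\tag{6}$$
*Moreover,*
$$|K_{R,\varepsilon}|\lesssim\varepsilon R^{-2}J_{R,H},\qquad\sum_{\varepsilon>1/R}\varepsilon^{-1/2}|K_{R,\varepsilon}|\lesssim b^{-1}R^{-5/2}J_{R,R^2}.\tag{7}$$

*Proof.* Put $w=x\times\omega$ and $v=\omega\cdot x$. We can write
$$K^\lambda_{R,\varepsilon}=\varepsilon^{-1}\sum_\pm A_\pm e^{\pm i\xi v}.$$
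The amplitudes $A_\pm$ are smooth functions of $(x/R,w,\omega,\rho,\xi/\varepsilon)$ with uniform bounds. They are supported where $|w|\le1$ and $|x|/R,\ \rho,\ \xi/\varepsilon\in[\frac12,2]$. Direct computation gives
$$Y\rho=w,\qquad Y(\xi/\varepsilon)=-\frac{bw}{2\xi\varepsilon},\qquad Y(\xi v)=-vw\Big(\frac b{2\xi}+\frac\xi\rho\Big).$$
Also, $Y_j\omega$ and $Y_jw$ are respectively $R$ and $R^2$ times smooth functions of the same variables. Since $1,\ R,\ R^2,\ R/\varepsilon,\ \varepsilon^{-2}\le H$, each $H^{-1}Y_j$ preserves this form of $K^\lambda_{R,\varepsilon}$. This proves (6).

Now $Ye^{i\lambda\cdot z}=i(x\times z)e^{i\lambda\cdot z}$. Four integrations by parts give, with new amplitudes of the same kind,
$$\Big(1+\frac{|x\times z|^2}{H^2}\Big)^2K_{R,\varepsilon}(x,z)=\varepsilon^{-1}\sum_\pm\int A_\pm e^{i(\lambda\cdot z\pm\xi v)}\,d\lambda.\tag{8}$$
The domain of integration has measure $O(\varepsilon^2R^{-2})$. This proves the first bound in (7).

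For the second bound, change variables from $\rho$ to $\xi$, so that $|d\rho|=2\xi\,d\xi/b$. Put $t=\omega\cdot z/b$. The right side of (8) is at most
$$b^{-1}\sum_\pm\int_{|w|\le1}|I_\varepsilon^\pm|\,d\omega,\qquad I_\varepsilon^\pm=\int_{\varepsilon/2}^{2\varepsilon}\tilde A_\pm\,e^{i(\pm v\xi-t\xi^2)}\,d\xi.$$
Here $\tilde A_\pm$ has size and total variation $O(1)$ in $\xi$, because $\rho$ and $\xi/\varepsilon$ are monotone in $\xi$.

Apply van der Corput's lemma. There are $O(1)$ values of $\varepsilon$ with $|v|/8\le|t|\varepsilon\le2|v|$. For these, $|I_\varepsilon^\pm|\lesssim|t|^{-1/2}\sim(\varepsilon/|v|)^{1/2}$. For the others, the phase has a monotone derivative of modulus at least $|v|/2$, so $|I_\varepsilon^\pm|\lesssim\min(\varepsilon,1/|v|)$. Hence
$$\sum_\varepsilon\varepsilon^{-1/2}|I_\varepsilon^\pm|\lesssim|v|^{-1/2}.$$
Finally, $\int_{|w|\le1}|v|^{-1/2}d\omega\lesssim R^{-5/2}$ for $R\ge1$. ∎

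**The pieces with $R\varepsilon\le1$.** Here $H\sim\varepsilon^{-2}$, so (7) and Lemma 2(a) give $\|T_{R,\varepsilon}\|_{(1)}\lesssim(\sigma\varepsilon R^2)^{-1}$. Interpolating with the second bound in (5),
$$\sum_{R\varepsilon\le1}\|T_{R,\varepsilon}\|_{(6/5)}\lesssim\sum_{R\varepsilon\le1}(R\varepsilon)^{1/2}(\varepsilon/\sigma)^{1/6}\lesssim\sigma^{-1/6}.\tag{9}$$

**The pieces with $R\varepsilon>1$.** For dyadic $R\ge2$ and $\zeta\in\mathbb C$, define the finite sum
$$U_R^\zeta=\sum_{\varepsilon>1/R}\varepsilon^\zeta\,T_{R,\varepsilon}.$$
At most two values of $\varepsilon$ contribute for each $\lambda$, so the proof of (5) gives
$$\|U_R^\zeta\|\lesssim R\qquad(\operatorname{Re}\zeta=1).\tag{10}$$
By (7) and Lemma 2(a),
$$|\langle U_R^\zeta f,g\rangle|\lesssim(b\sigma)^{-1}R^{-1/2}\,[\,|f|\,]_R\,[\,|g|\,]_R\qquad(\operatorname{Re}\zeta=-\tfrac12).\tag{11}$$

**Remark.** For $s<6/5$ the proof ends here. Let $\vartheta=2/s'<\frac13$. For $R\varepsilon>1$, interpolation between (5) and the bound from (7) and Lemma 2(a) gives
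$$\|T_{R,\varepsilon}\|_{(s)}\lesssim(b\sigma)^{\vartheta-1}(\varepsilon/R)^{(1-3\vartheta)/2},$$
which is summable in $R$ and $\varepsilon$. By Bernstein's inequality, (9) also holds for $s$. In Step 3 the factor $\sigma^2$ becomes $\sigma^{3-3\vartheta}$, and the sum over $n$ and $\sigma$ converges.

## 5. The endpoint

Interpolating (10) and (11) bounds $\|U_R^0\|_{(6/5)}$ uniformly in $R$. To sum over $R$, we show that there is a gain in two cases: when $f(x,\cdot)$ is spread over many cubes of side $R$, and when it is concentrated in a few much smaller balls. The second case uses the following lemma.

**Lemma 4.** *Let $1\le\tau\le R$ and $E=\{(x,z):|z-a(x)|\le\tau\}$, with $a$ measurable. For $\operatorname{Re}\zeta=1$,*
$$\|U_R^\zeta\mathbf 1_E\|^2\lesssim R^2\Big(\frac{\tau}{\sigma R}\Big)^{1/3}.$$

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^3)$ with $\hat\chi\ge0$ and $\chi>0$ on $|x|\le2$. Let $V$ be the operator (1) with kernel
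$$V^\lambda(x)=\chi(x/R)\,K^\lambda(x)\sum_{\varepsilon>1/R}\varepsilon\,\psi(\xi/\varepsilon).$$
As in (10), $\|V\|\lesssim R$. Also $V\ge0$. Indeed, for each $\lambda$ its integral kernel is a nonnegative multiple of a product of three positive definite kernels: that of $\Phi^2$, $\cos(\xi\omega\cdot(x-y))$, and $\chi((x-y)/R)$.

We obtain $U_R^\zeta$ from $V$ by applying a bounded multiplier in $\lambda$ and multiplying the kernel by $\psi(|x-y|/R)/\chi((x-y)/R)$. By Fourier inversion, the second operation is an integrable average of conjugations by modulations in $x$. These modulations commute with $\mathbf 1_E$. Thus
$$\|U_R^\zeta\mathbf 1_E\|^2\lesssim\|V\mathbf 1_E\|^2\lesssim R\,\|\mathbf 1_EV\mathbf 1_E\|.$$

Split $V=\sum_{r\lesssim R}V_r$ using the cutoffs $\psi(|x|/r)$, with $r$ dyadic. As in (10), $\|V_r\|\lesssim r$. We claim that
$$\|\mathbf 1_EV_r\mathbf 1_E\|\lesssim\frac{\tau R^2}{\sigma r^2}\qquad(r\ge\tau).\tag{12}$$
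Put $r_0=(\tau R^2/\sigma)^{1/3}\ge\tau$. Using the first bound for $r<r_0$ and (12) for $r\ge r_0$, we get $\|\mathbf 1_EV\mathbf 1_E\|\lesssim r_0$, which proves the lemma.

To prove (12), let $f,g$ be supported in $E$. Write
$$f^\lambda(y)=e^{-i\lambda\cdot a(y)}F_y(\lambda),\qquad g^\lambda(x)=e^{-i\lambda\cdot a(x)}\tilde F_x(\lambda).$$
By Plancherel, $\|\partial^\kappa F_y\|_2\lesssim\tau^{|\kappa|}\|f(y,\cdot)\|_2$. With $Z=a(x)-a(y)+\frac\sigma2x\times y$, we have
$$\langle V_rf,g\rangle=c\iint M(x,y)\,dx\,dy,\qquad M(x,y)=\int V_r^\lambda(x-y)F_y(\lambda)\overline{\tilde F_x(\lambda)}\,e^{i\lambda\cdot Z}\,d\lambda.$$
Let $e$ run over a maximal $\tau^{-1}$-separated subset of $S^2$, and put
$$u_e(y)^2=\sup_{|\omega\times e|\le3/\tau}\ \sum_{|\kappa|\le4}\tau^{-2|\kappa|}\int_{1/2}^2|\partial^\kappa F_y(\rho\omega)|^2\,d\rho.$$
Define $\tilde u_e(x)$ in the same way from $\tilde F_x$. Sobolev embedding on these boundedly overlapping caps gives
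$$\sum_eu_e(y)^2\lesssim\tau^2\sum_{|\kappa|\le6}\tau^{-2|\kappa|}\|\partial^\kappa F_y\|_2^2\lesssim\tau^2\|f(y,\cdot)\|_2^2.\tag{13}$$

Suppose the direction of $x-y$ is within $1/\tau$ of $e$. In the integral $M$, the variable $\omega$ then lies in a set of measure $O(r^{-2})$ on which $|\omega\times e|\le3/\tau$. Integrate by parts four times with $(x-y)\times\nabla_\lambda$. By (6), each derivative of $V_r^\lambda$ costs $O(R^2)$. With the normalization in $u_e$, each derivative of $F_y$ or $\tilde F_x$ costs $O(r\tau)=O(R^2)$. Cauchy–Schwarz in $\rho$ gives
$$|M(x,y)|\lesssim r^{-2}J_{r,R^2}(x-y,Z)\,u_e(y)\,\tilde u_e(x).$$
By Lemma 2(b) with $\theta=1/\tau$, and then by (13),
$$|\langle V_rf,g\rangle|\lesssim\frac{R^2}{\sigma\tau r^2}\sum_e\|u_e\|_2\|\tilde u_e\|_2\lesssim\frac{\tau R^2}{\sigma r^2}\|f\|_2\|g\|_2.\qquad∎$$

**Proof of Proposition 1.** By (9), it remains to bound $\sum_R|\langle U_R^0f,f\rangle|$. By density we may take $f$ to be a finite linear combination of indicators of boxes. All choices below can then be made measurably in $x$.

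On the set where $f\ne0$, put
$$\nu(x,z)=\frac{|f(x,z)|^{6/5}}{\|f(x,\cdot)\|_{6/5}^{6/5}},\qquad\phi=\nu^{-1/3}f.$$
Elsewhere set $\phi$ and all powers of $\nu$ equal to zero. Each $\nu_x=\nu(x,z)\,dz$ is a probability measure or zero, and
$$|\phi(x,z)|^2=\|f(x,\cdot)\|_{6/5}^2\,\nu(x,z).\tag{14}$$
We have $\langle U_R^0f,f\rangle=\langle B_R\phi,\phi\rangle$, where $B_R=\nu^{1/3}U_R^0\nu^{1/3}$ is self-adjoint.

Let $Q$ denote the dyadic cube of side $R$ containing $z$. For points $c_Q=c_Q(x)\in Q$ to be chosen later, put
$$W_R(x,z)=\nu_x(Q)\,\frac{1+|z-c_Q|}R\le3.$$
Write $C_0=b^{-2/3}\sigma^{-3/4}$.

*The gain.* We claim that, for every $\eta>0$,
$$\|B_R\mathbf 1_{\{W_R\le\eta^6\}}\|\lesssim C_0\,\eta^{1/12}.\tag{15}$$
For a set $E$, consider the analytic family
$$\nu^{(1-\zeta)/3}\,U_R^\zeta\,\nu^{(1-\zeta)/3}\,\mathbf 1_E.$$
Let $M_-$ and $M_+$ be the suprema of its $L^2$ operator norm on $\operatorname{Re}\zeta=-\frac12$ and $\operatorname{Re}\zeta=1$. The three lines theorem gives
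$$\|B_R\mathbf 1_E\|\le M_-^{2/3}M_+^{1/3}.$$
Since $\|\nu^{1/2}g\|_{2,1}\le\|g\|_2$, the bounds (10) and (11) give $M_+\lesssim R$ and $M_-\lesssim(b\sigma)^{-1}R^{-1/2}$. This proves (15) for $\eta\ge1$. For $\eta<1$, split $\{W_R\le\eta^6\}$ into two parts.

* Let $E$ be the part where $\nu_x(Q)\le\eta$, and put $g_1=\nu^{1/2}|g|\mathbf 1_E$. By Cauchy–Schwarz, $\sum_Q(\int_Qg_1\,dz)^2\le\eta\|g(x,\cdot)\|_2^2$. Split the integral defining $[g_1]_R^2$ at $|z-z'|=\eta^{-1/4}R$. In the near part each cube interacts with $O(\eta^{-3/4})$ others, so
$$[g_1]_R^2\lesssim(\eta^{-3/4}\cdot\eta+\eta^{1/4})\|g\|_2^2.$$
By (11), the bound for $M_-$ gains a factor $\eta^{1/8}$.

* Let $E$ be the part where $\nu_x(Q)>\eta$. Each fibre of $E$ lies in at most $1/\eta$ balls of radius $\tau=\eta^5R$, and $E$ is empty unless $\tau\ge1$. For disjoint sets $E_j$ with union $E$, any operator $U$ satisfies $\|U\mathbf 1_E\|^2\le\sum\|U\mathbf 1_{E_j}\|^2$. So Lemma 4 gives $M_+\lesssim R\,\eta^{1/3}\sigma^{-1/6}$.

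The two parts contribute $(b\sigma)^{-2/3}\eta^{1/12}$ and $(b\sigma)^{-2/3}\sigma^{-1/18}\eta^{1/9}$. This proves (15).

Now put $\gamma=1/144$ and $\phi_j=\phi\,\mathbf 1_{\{2^{-j-1}<W_R\le2^{-j}\}}$ for $j\ge-2$. By (15) and self-adjointness,
$$|\langle B_R\phi_i,\phi_j\rangle|\lesssim C_0\,2^{-\gamma(i+j)}\|\phi_i\|_2\|\phi_j\|_2.$$
Summing and applying Cauchy–Schwarz,
$$|\langle U_R^0f,f\rangle|\lesssim C_0\sum_j2^{-\gamma j}\|\phi_j\|_2^2\lesssim C_0\iint W_R^\gamma\,|\phi|^2\,dz\,dx.$$

*The sum over $R$.* By (14), it now suffices to show that
$$\sum_{R\ge2}\int W_R^\gamma\,d\nu_x\lesssim1\quad\text{for each }x.\tag{16}$$
For each cube with $\nu_x(Q)>0$, choose $c_Q$ so that $\int_Q|z-c_Q|^\gamma d\nu_x(z)$ is at most its $\nu_x$-average over $c_Q\in Q$. Then
$$\int W_R^\gamma\,d\nu_x\le R^{-\gamma}+\sum_Q\nu_x(Q)^{\gamma-1}\iint_{Q\times Q}\Big(\frac{|z-z'|}R\Big)^\gamma d\nu_x(z)\,d\nu_x(z').$$
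Let $Q(z,z')$ be the smallest dyadic cube of side at least $2$ containing both $z$ and $z'$. Pairs with no such cube do not contribute. Summing the geometric series in $R$ bounds the left side of (16) by a constant times
$$1+\iint\nu_x(Q(z,z'))^{\gamma-1}\,d\nu_x(z')\,d\nu_x(z).$$
The dyadic cubes containing $z$ are nested, so
$$\nu_x\{z':\nu_x(Q(z,z'))\le u\}\le u.$$
Hence the inner integral is at most $\int_0^1u^{\gamma-1}du=1/\gamma$. This proves (16), Proposition 1 and the Theorem. ∎

## 6. Two remarks on [CC]

Neither remark is used in the proof above.

### 6.1. Inequality (4.8) of [CC] is false

For $p=2$, $s=6/5$ and $k=0$, that inequality implies
$$\int_{-1}^1(1-\xi^2)\sup_\omega\Big\|\Lambda_0\int\beta(\cdot+v\omega)e^{-i\xi v}dv\Big\|_2^2\,d\xi\lesssim\|\beta\|_2^2,\qquad\rho=1-\xi^2.$$
Its derivation drops the supremum before applying Plancherel's theorem in $\xi$.

Fix a nonzero $\beta_0\ge0$ in $C_c^\infty(\mathbb R^3)$. For large $N$ let
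$$\beta(x)=N^{-1}\beta_0(x_1-N,\,x_2,\,x_3/N^2)\,e^{-iNx_2/2},$$
so that $\|\beta\|_2\sim1$. For $|\xi|\le1/N$, choose $\omega=(0,\sin\alpha,\cos\alpha)$ with $\alpha=-\arctan(2\xi/(N\rho))=O(N^{-2})$.

Let $x_0=(N,0,0)$. The function $e^{-\rho|y-x_0|^2/4}e^{\frac i2\lambda\cdot(y\times x_0)}$ on $\omega^\perp$ lies in the range of $\Lambda_0$ and has norm $\sim1$. Pairing with it produces an integral over $\mathbb R^3$ with phase
$$-x_2\big[\tfrac N2(1-\rho\cos\alpha)+\xi\sin\alpha\big]-x_3\big[\tfrac N2\rho\sin\alpha+\xi\cos\alpha\big].$$
The first bracket is $O(1/N)$ and the second is zero. The Gaussian is $\gtrsim1$ on the support of $\beta$. So the pairing has modulus $\gtrsim N$, and the left side of the inequality is $\gtrsim N^2\cdot N^{-1}=N$.

### 6.2. For $p=1$ the estimate holds for all $s<4/3$

By (2), $\mathcal P_1f=\sum_kf*P_k$, where
$$P_k^\lambda(x)=c\,\rho\,\ell_k(\rho|x\times\omega|^2/2)\,\frac{\cos(\xi\,\omega\cdot x)}\xi\,\mathbf 1_{n\rho<1},\qquad\xi=\sqrt{1-n\rho}.$$
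Let $P$ be the part of $P_k$ with $\varepsilon/2<\xi\le\varepsilon$ and $R\le1+|x|<2R$, for dyadic $\varepsilon\le1\le R$. Then $\rho\le1/n$, and $\rho$ lies in an interval of length at most $\varepsilon^2/n$.

Applying the recurrence $u\ell_k=n\ell_k-(k+1)\ell_{k+1}-k\ell_{k-1}$ twice gives $|\ell_k(u)|\lesssim(1+u/n)^{-2}$. Hence
$$\int_{S^2}|\ell_k(\rho|x\times\omega|^2/2)|\,d\omega\lesssim\frac n{\rho R^2},\qquad|P(x,z)|\lesssim n^{-2}\varepsilon R^{-2}.$$
Since $\int_0^\infty\ell_k^2=1$, we also have $\|P^\lambda\|_{L^2_x}\lesssim n^{-1/2}\varepsilon^{-1}R^{1/2}$. Minkowski's inequality now gives
$$\|f*P\|_{2,\infty}\lesssim n^{-2}\varepsilon R^{-1/2}\|f\|_{1,1},\qquad\|f*P\|_{2,2}\lesssim n^{-1/2}\varepsilon^{-1}R^{1/2}\|f\|_{1,2}.$$
Interpolating, with $\vartheta=2/s'<\frac12$,
$$\|f*P\|_{2,s'}\lesssim n^{-2+3\vartheta/2}\,(\varepsilon R^{-1/2})^{1-2\vartheta}\,\|f\|_{1,s}.$$
This is summable in $n$, $\varepsilon$ and $R$. ∎
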